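\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defis}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\rees}{{\mathcal R}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\fp}{{\mathbb F}_p}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title[Geometric reductivity in all degrees]
{Geometric reductivity in all degrees\\-- A finite cover approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{{\bf Introduction}}

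A reductive group in characteristic zero has no higher cohomology, and the first edition of Mumford's {\em Geometric Invariant Theory} \cite{M} rests on this fact. In characteristic $p>0$ the groups $H^i(G,A)$, with $A$ the coordinate ring of an affine $G$-scheme, can be non-zero for infinitely many $i$. The substitute which Mumford conjectured, and which Haboush \cite{H} proved, is {\em geometric reductivity}:

\smallskip
{\em If $G$ is reductive and $v\neq 0$ is a fixed vector in a finite dimensional $G$-module, then some invariant form of positive degree does not vanish at $v$.}
\smallskip

This can be read as a vanishing theorem in degree one. It is equivalent to the assertion that every class in $H^1(G,A)$ becomes zero on a finite equivariant cover of $\spec A$ (Proposition~\ref{prop:one}).

Haboush's theorem has been developed in two directions. Seshadri \cite{S2} extended it to a general base. Sastry and Seshadri \cite{SS} gave a geometric proof over a field, which uses Keel's semi-ampleness criterion \cite{K} and Seshadri's elimination of finite isotropy groups by finite covers \cite{S1}; Witaszek \cite{W} has since carried Keel's criterion over to mixed characteristic. In the other direction, Touz\'e and van der Kallen \cite{TK} showed that the chief consequence of geometric reductivity, the finite generation of $A^G$, holds for the whole ring $H^*(G,A)$.

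It remains to ask whether the vanishing statement itself holds in all degrees. Its counterpart for proper schemes in characteristic $p$ is the theorem of Hochster and Huneke \cite{HH} and of Bhatt \cite{B1} that finite covers kill the higher cohomology of the structure sheaf. Bhatt has proved a version of that theorem in mixed characteristic as well \cite{B2}. In this paper we answer the question for reductive groups, both over a field and over $\bz$. The main result (Theorem~\ref{thm:main}) is the following.

\smallskip
{\em Let a connected reductive group $G$ in characteristic $p$ act on an affine algebraic scheme $X=\spec A$. There are a Frobenius isogeny $G'\to G$ and a finite surjective equivariant map $\spec A'\to X$ such that $H^i(G,A)\to H^i(G',A')$ is zero for every $i>0$.}
\smallskip

One cover serves for all degrees at once. In degree one the isogeny is not needed. We show that in higher degrees it is needed, and that {\em the statement is false over $\bz$} (Theorem~\ref{thm:sharp}). So, in contrast with the case of proper schemes, the theorem over a general base does not extend to all degrees.

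The proof has two parts, and both concern the component groups $\pi_x$ of the isotropy groups of closed orbits. We first determine what Frobenius alone can do. It kills precisely the classes which vanish on all the finite groups $\pi_x$, and every cohomology class of $\pi_x$ comes from $H^*(G,A)$ (Theorem~\ref{thm:frob}). We then show that the groups $\pi_x$ can all be made trivial by a finite cover (Theorem~\ref{thm:elim}). This is the counterpart, for isotropy groups of any dimension, of Seshadri's elimination theorem. In characteristic zero one would obtain such a cover from Luna's slices \cite{L}. These need not exist in characteristic $p$, and we construct the cover along a formal neighbourhood of a family of closed orbits and then algebraize it. The same method gives Kodaira vanishing, up to finite covers, for the equivariant cohomology of semi-stable loci (Corollary~\ref{cor:proj}).

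Several ideas are borrowed. Applying \cite{TK} to a Rees algebra in order to get a theorem on formal functions is due to Alper, Hall and Lim \cite{AHL}. Following a formal construction by an approximation theorem is the pattern of Alper, Hall and Rydh \cite{AHR}. The passage to a normal closure in \S\ref{ss:closure} is Seshadri's device (see \cite{S1} and \cite[\S4.1]{SS}). Haboush's theorem is used throughout, so we do not obtain a new proof of it, and we give no bound for the degree of the cover.

\subsection{Conventions, Notations and Definitions}\label{ss:conv}
Unless another base is named, we work over an algebraically closed field $k$ of characteristic $p>0$. Schemes are of finite type over $k$, varieties are reduced and irreducible, and points are closed points. We fix a connected reductive group $G$.

A {\em $G$-algebra} is a finitely generated commutative $k$-algebra $A$, possibly non-reduced, with a rational action of $G$. An {\em $(A,G)$-module} is a finitely generated $A$-module with a compatible rational action. The symbol $H^*(G,-)$ denotes rational cohomology \cite[I.4]{J}.

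\begin{defis}
Let $X$ be a $G$-scheme. A {\em finite cover} of $(G,X)$ is a pair $(G',X')$, where $G'\to G$ is a finite surjective homomorphism of connected linear algebraic groups, $X'$ is a $G'$-scheme, and $X'\to X$ is finite, surjective and equivariant. The cover is {\em strict} if $G'\to G$ is the identity. It {\em kills} an equivariant cohomology class if the pull-back of the class is zero.
\end{defis}

We also use the following notation and remarks.

1) For $x\in X$, $G_x$ is the isotropy group scheme, $\Gamma_x=(G_x)_{\rm red}$, and $\pi_x=\Gamma_x/\Gamma_x^0$ is the finite group of components. We say that $x$ has {\em connected isotropy} if $\pi_x=1$. If $X'\to X$ is a quasi-finite $G$-map and $x'$ lies over $x$, then $\Gamma_{x'}$ has finite index in $\Gamma_x$. Hence connected isotropy passes from $x$ to $x'$.

2) The Hochschild complex $A\otimes k[G]^{\otimes\bullet}$ is a cosimplicial commutative ring. Its $p$-th power map induces a ring endomorphism $F$ of $H^*(G,A)$ which preserves degrees. For a $G$-stable ideal $I$, the map $F$ also acts on $H^*(G,I)$, compatibly with connecting maps, and there $F^m$ factors through $H^*(G,I^{p^m})$.

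3) Let $X^{(-r)}$ be the scheme $X$ with its $k$-structure twisted so that the $r$-th power of the absolute Frobenius is a $k$-morphism $X^{(-r)}\to X$. Then $(G^{(-r)},X^{(-r)})$ is a finite cover of $(G,X)$, and pull-back to it is the map $F^r$.

\section{{\bf The Main strategy}}\label{s:main}

In this section we state two theorems about closed orbits and deduce the main result from them. They are proved in Sections~\ref{s:frob} and~\ref{s:elim}.

\subsection{Preliminaries}\label{ss:prelim}
Let $A$ be a $G$-algebra, and put $X=\spec A$, $R=A^G$ and $Y=\spec R$. We use the following known results.

\begin{enumerate}
\item[(A)] (\cite{H}, \cite{N}, \cite{M}.) The algebra $R$ is finitely generated. The map $\alpha\colon X\to Y$ is surjective, it sends closed $G$-stable sets to closed sets, and each of its fibres contains exactly one closed orbit.
\item[(B)] (\cite[Theorems 1.1 and 1.5]{TK}.) The algebra $H^*(G,A)$ is finitely generated, and $H^*(G,M)$ is a noetherian module over it for every $(A,G)$-module $M$. In particular each $H^i(G,M)$ is a finite $R$-module.
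\item[(C)] Suppose the orbit $Gx$ is closed. Then $H^*(G,k[Gx])=H^*(G_x,k)$, since $G/G_x$ is affine \cite[I.4.6, I.5.13]{J}. The group $\Gamma_x^0$ is reductive \cite{R}, so $H^i(\Gamma_x^0,k)=0$ for $i>0$ \cite[II.4.11]{J}. Therefore $H^*(\Gamma_x,k)=H^*(\pi_x,k)$.
\end{enumerate}

By (C), a point $x$ with closed orbit gives a restriction map
\[
\rho_x\colon H^*(G,A)\longrightarrow H^*(G_x,k)\longrightarrow H^*(\Gamma_x,k)=H^*(\pi_x,k),
\]
and $\rho_x$ commutes with $F$.

\subsection{Degree one}
The following elementary observation explains our title. It is not used later.

\begin{prop}\label{prop:one}
For a connected linear algebraic group $N$ the following are equivalent.
\begin{enumerate}
\item $N$ is geometrically reductive.
\item For every $N$-algebra $A$, every class in $H^1(N,A)$ is killed by a strict finite cover.
\item For every $N$-algebra $A$, every class in $H^1(N,A)$ is killed by a finite cover.
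\end{enumerate}
\end{prop}

\proof
The group $H^1(N,A)$ classifies equivariant ${\mathbb G}_a$-torsors over $\spec A$. A fixed vector $v\neq0$ in a module $V$ gives such a torsor $V\to\ol V=V/kv$. Every class in $H^1(N,A)$ comes from $H^1(N,W)$ for a finite dimensional submodule $W\subset A$, so it is pulled back from one of these torsors, with $\ol V=W^*$.

If $f$ is an invariant form of positive degree with $f(v)\ne0$, then the hypersurface $f=0$ is a strict finite cover of $\ol V$, and over it the torsor has an equivariant section. Thus (1) implies (2), and (2) clearly implies (3).

Assume (3). There is then a finite cover $X'\to\ol V$ with an equivariant lift $X'\to V$. The image of a component of $X'$ which dominates $\ol V$ is an $N$-stable irreducible hypersurface, finite over $\ol V$. Let $t$ be a linear form with $t(v)=1$. The ideal of the hypersurface has a unique generator $t^d+a_1t^{d-1}+\dots+a_d$ with $a_j\in k[\ol V]$. By uniqueness this generator is invariant. Its homogeneous part of degree $d$ is an invariant form with value $1$ at $v$.
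\qed

\subsection{Two theorems on closed orbits}

\begin{thm}\label{thm:frob}
Let $A$ be a $G$-algebra.
\begin{enumerate}
\item[(a)] There is an integer $r$ such that the kernel of $F^r$ on $H^*(G,A)$ is $\bigcap_x\ker\rho_x$, where $x$ runs over the points of $\spec A$ with closed orbit.
\item[(b)] Each map $\rho_x$ is surjective.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:elim}
Every affine $G$-scheme has a strict finite cover in which all points with closed orbit have connected isotropy.
\end{thm}

\subsection{Geometric reductivity in all degrees}

\begin{thm}\label{thm:main}
Let $A$ be a $G$-algebra. There is a finite cover $(G',\spec A')$ of $(G,\spec A)$, with $G'=G^{(-r)}$ for some $r$, such that
\[
H^i(G,A)\longrightarrow H^i(G',A')
\]
is zero for all $i>0$.
\end{thm}

\proof
Let $\spec B\to\spec A$ be the cover given by Theorem~\ref{thm:elim}. For the $G$-algebra $B$ all the maps $\rho_x$ vanish in positive degrees. By Theorem~\ref{thm:frob}(a), some $F^r$ is zero on $H^i(G,B)$ for all $i>0$. Take the cover $(G^{(-r)},(\spec B)^{(-r)})$.
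\qed

\begin{rem}
If $A$ is not finitely generated, each class of positive degree comes from a finitely generated $G$-stable subalgebra, and so is still killed by a finite cover. In particular the theorem applies, class by class, to affine families over any affine base over $k$.
\end{rem}

\begin{cor}\label{cor:tame}
A power of $F$ kills $H^i(G,A)$ for all $i>0$ if and only if $\pi_x$ has order prime to $p$ for every closed orbit $Gx$.
\end{cor}

\proof
This follows from Theorem~\ref{thm:frob}, since a finite group $\pi$ has $H^i(\pi,k)=0$ for all $i>0$ exactly when $p$ does not divide its order.
\qed

\medskip
For a $G$-scheme $X$ which is not affine we write $H^i_G(X,-)$ for the cohomology of the stack $[X/G]$.

\begin{cor}\label{cor:proj}
Let $X^{ss}\ne\emptyset$ be the semi-stable locus for a linear action of $G$ on a projective variety, $\alpha\colon X^{ss}\to Y$ the quotient, and $L$ an ample line bundle on $Y$. Suppose that $n\ge0$ and $i>0$, or that $n<0$ and $i<\dim Y$. Then $H^i_G(X^{ss},\alpha^*L^n)$ is killed by a finite cover of $(G,X^{ss})$.
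\end{cor}

\proof
Cover $Y$ by finitely many affine open sets $Y_j$. Apply Theorem~\ref{thm:elim} to $\alpha^{-1}(Y_j)$, and take a component $X_j$ of the resulting cover which dominates $\alpha^{-1}(Y_j)$. The normalization of $X^{ss}$ in $X_j$ is a strict finite cover of $X^{ss}$ extending $X_j$. (The group acts on it because normalization commutes with smooth base change.) Let $X'$ be a dominating component of the fibre product of these covers. Its quotient $Y'$ is a variety, finite and surjective over $Y$. Over each $Y_j$ the closed orbits of $X'$ have connected isotropy.

Let $\beta\colon[X'/G]\to Y'$ be the quotient map, and write $L$ also for the pull-backs of $L$. By Theorem~\ref{thm:frob}(a), $F$ is nilpotent on $R^b\beta_*\co$ for $b>0$. Take the direct limit under $F$ of the Leray spectral sequences
\[
H^a(Y',L^{np^m}\otimes R^b\beta_*\co)\Longrightarrow H^{a+b}_G(X',L^{np^m}).
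\]
Only the row $b=0$ survives. The space $H^i_G(X',L^n)$ is finite dimensional by (B). Hence for large $m$ its image under $F^m$ comes from $H^i(Y',L^{np^m})$. In the stated range of $n$ and $i$, the last group is killed by a finite surjective map $Y''\to Y'$; this is the theorem of \cite{HH} and \cite{B1} for an ample line bundle on a projective variety. The cover $(X'\times_{Y'}Y'')^{(-m)}$ has the required property.
\qed

\subsection{A general base}
Corollary~\ref{cor:tame} shows that Frobenius alone does not suffice in Theorem~\ref{thm:main}. Strict covers alone do not suffice either, as we prove in Section~\ref{s:sharp}.

\begin{thm}\label{thm:sharp}
Let $\Lambda$ be $k$ or $\bz_p$, and let $n=p^s$, where $p^s>s(p^2-1)+1$. There is a finitely generated flat $\Lambda$-algebra $A$ with an action of $SL_n$ such that
\begin{enumerate}
\item[(a)] $H^i(SL_n,A)\neq0$ for some $i\ge n-1$;
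\item[(b)] for every strict finite cover $\spec B\to\spec A$, the $SL_n$-module $A$ is a direct summand of $B$.
\end{enumerate}
\end{thm}

Over $\bz_p$ every isogeny from a connected reductive group scheme onto $SL_n$ is an isomorphism, so a change of group cannot help there. The algebra $A$ is defined over $\bz$, and it follows by flat base change that Theorem~\ref{thm:main} fails over $\bz$ too.

\section{{\bf Cohomology along an invariant ideal}}\label{s:ideal}

Throughout this section $A$ is a $G$-algebra, $I$ is a $G$-stable ideal, $R=A^G$, $J=I^G$, and $\wh R$ is the $J$-adic completion of $R$. We put $I^n=A$ for $n\le0$. The Rees algebra $\rees=\bigoplus_{n\ge0}I^n$ is a $G$-algebra, so (A) and (B) apply to it.

\subsection{Formal functions}
The next lemma is the usual argument for the theorem on formal functions, in the setting of \cite{AHL}.

\begin{lem}\label{lem:formal}
Let $M$ be an $(A,G)$-module.
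\begin{enumerate}
\item[(i)] Given $i$ and $m$, the image of $H^i(G,I^nM)\to H^i(G,M)$ lies in $J^mH^i(G,M)$ for $n\gg0$.
\item[(ii)] The natural map $M^G\otimes_R\wh R\to\varprojlim\,(M/I^nM)^G$ is bijective.
\end{enumerate}
\end{lem}

\proof
If $\rees^G$ is generated over $R$ in degrees at most $d$, then $(I^n)^G\subset J^{\lfloor n/d\rfloor}$. By (B), the graded $\rees^G$-module $\bigoplus_nH^i(G,I^nM)$ is generated in degrees at most $c$, for some $c$. The image in (i) therefore lies in $(I^{n-c})^G\cdot H^i(G,M)$. This proves (i).

For (ii), let $K_n$ be the kernel of $H^1(G,I^nM)\to H^1(G,M)$. We have exact sequences
\[
0\to M^G/(I^nM)^G\to(M/I^nM)^G\to K_n\to0 .
\]
By (i) and the inclusions $J^nM^G\subset(I^nM)^G$, the limit of the terms on the left is the $J$-adic completion of $M^G$, which is $M^G\otimes_R\wh R$. It remains to show that $\varprojlim K_n=0$.

The sum $\bigoplus K_n$ is a submodule of a noetherian $\rees^G$-module, so it is generated in degrees at most $c$ for some $c$. Thus $K_{n+c}$ is spanned by products $a\eta$ with $\eta\in K_j$, $j\le c$, and $a\in(I^{n+c-j})^G$. The image of $a\eta$ in $K_n$ is the image of $\eta$ under the map induced by $I^jM\to M\xrightarrow{a}I^nM$, and is therefore zero. So $K_{n+c}\to K_n$ is zero for all $n$.
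\qed

\subsection{Lifting invariants in a formal system}
We also need a statement about inverse systems which are not known to come from a module.

\begin{lem}\label{lem:lift}
Let $(M_n)_{n\ge1}$ be an inverse system of $(A,G)$-modules such that $M_n=M_{n+1}/I^nM_{n+1}$. There is an integer $c$ with the following property: an element of $M_1^G$ which lifts to $M_{c+1}^G$ lifts to $\varprojlim M_n^G$.
\end{lem}

\proof
The sum $\bigoplus_{n\ge0}I^nM_{n+1}$ is an $(\rees,G)$-module, generated by $M_1$. By (B), $E=\bigoplus_nH^1(G,I^nM_{n+1})$ is a noetherian $\rees^G$-module. Let $\delta_n\colon M_n^G\to E_n$ be the connecting map of
\[
0\to I^nM_{n+1}\to M_{n+1}\to M_n\to0,
\]
and for $c\ge0$ put
\[
E^{(c)}=\bigoplus_{n\ge1}\delta_n\bigl((I^{n-c}M_n)^G\bigr).
\]
Multiplication by an element of $(I^m)^G$ maps the $n$-th exact sequence to the $(n+m)$-th, and it maps $I^{n-c}M_n$ into $I^{n+m-c}M_{n+m}$. So the $E^{(c)}$ form an increasing chain of submodules of $E$. Choose $c$ where the chain becomes stationary. Then
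\[
\delta_n(M_n^G)=\delta_n\bigl((I^{n-c}M_n)^G\bigr)\qquad\text{for all }n.
\]

Let $s_n\in M_n^G$ with $n>c$. After subtracting a suitable element of $(I^{n-c}M_n)^G$ from $s_n$, we can lift it to some $s_{n+1}\in M_{n+1}^G$. The elements $s_n$ and $s_{n+1}$ have the same image in $M_{n-c}$. Start from $s_{c+1}$ and continue in this way. The images of the $s_{n+c}$ in $M_n$ form a compatible system, whose first term is the image of $s_{c+1}$.
\qed

\section{{\bf Frobenius and closed orbits}}\label{s:frob}

In this section we prove Theorem~\ref{thm:frob}.

\subsection{Modules with a Frobenius action}
The following lemma is of a kind familiar from the theory of Frobenius modules (cf.\ \cite{BL}).

\begin{lem}\label{lem:nilp}
Let $R$ be a finitely generated $k$-algebra, $M$ a finite $R$-module, and $F\colon M\to M$ an additive map with $F(a\eta)=a^pF(\eta)$ for $a\in R$ and $\eta\in M$. Let $\xi\in M$. Suppose that for each maximal ideal $\gm$ some $F^n\xi$ lies in $\gm M$. Then $F^n\xi=0$ for some $n$.
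\end{lem}

\proof
Put $N_j=\sum_{n\ge j}R\cdot F^n\xi$. The supports of the $N_j$ decrease. After replacing $\xi$ by some $F^j\xi$ we may assume that they are all equal to one closed set $Z$. We must show that $Z$ is empty. Let $N=N_0$, and suppose that $N$ can be generated by $g$ elements.

Since $F(\gm^aM)\subset\gm^{pa}M$, the sequence $F^n\xi$ tends to zero $\gm$-adically in $M$. By the Artin--Rees lemma, $F^n\xi\in\gm N$ for $n\gg0$. So $F$ is a nilpotent semilinear operator on the $k$-vector space $N/\gm N$, which has dimension at most $g$. Hence $F^g\xi\in\gm N$ for every $\gm$.

Suppose $\gp$ is a generic point of $Z$. The module $N/\gp N$ is free over a dense open subset of the variety $V(\gp)$, and its section $F^g\xi$ vanishes at every closed point. Therefore $F^g\xi\in\gp N_\gp$, and so $F^{g+m}\xi\in\gp^{p^m}N_\gp$ for all $m$. As $N_\gp$ has finite length, $(N_j)_\gp=0$ for large $j$. This contradicts $\gp\in Z$.
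\qed

\subsection{Proof of Theorem \ref{thm:frob}}
Put $R=A^G$. For a maximal ideal $\gm$ of $R$, let $Gx$ be the closed orbit over $\gm$ and let $I$ be its radical ideal. Then $I^G=\gm$.

(a) The map $F$ is bijective on $H^*(\pi_x,k)=H^*(\pi_x,\fp)\otimes k$. So a class killed by a power of $F$ lies in every $\ker\rho_x$.

Conversely, let $\xi\in H^i(G,A)$ lie in every $\ker\rho_x$, and fix $\gm$. Choose $e$ such that every nilpotent element of $k[G_x]$ has $p^e$-th power zero. The $p^e$-th power map of the Hochschild complex of $G_x$ then factors through the Hochschild complex of $\Gamma_x$. Since $\rho_x(\xi)=0$, the class $F^e\xi$ has image zero in $H^i(G_x,k)=H^i(G,A/I)$, and so it comes from $H^i(G,I)$. It follows that $F^{e+m}\xi$ comes from $H^i(G,I^{p^m})$. By Lemma~\ref{lem:formal}(i), it lies in $\gm H^i(G,A)$ for large $m$.

This holds for every $\gm$, and $H^i(G,A)$ is a finite $R$-module. By Lemma~\ref{lem:nilp}, a power of $F$ kills $\xi$. Thus $\bigcap_x\ker\rho_x$ is the union of the ideals $\ker F^r$. The ring $H^*(G,A)$ is noetherian by (B), so this union equals one of them.

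(b) The space $H^i(\pi_x,k)$ is spanned by $H^i(\pi_x,\fp)$. Inflate a class in the latter group along $G_x\to\pi_x$. We get a class $y\in H^i(G,A/I)$ with $Fy=y$, and it is enough to lift $y$ to $H^i(G,A)$.

The obstruction $\delta y$ lies in the finite $R$-module $M=H^{i+1}(G,I)$, and it is fixed by $F$. It therefore comes from $H^{i+1}(G,I^{p^m})$ for every $m$. By Lemma~\ref{lem:formal}(i), applied to the module $I$, it lies in $\bigcap_n\gm^nM$. By Krull's intersection theorem $a\,\delta y=0$ for some $a\in1+\gm$. Since $ay=y$, we get $\delta y=\delta(ay)=0$.
\qed

\section{{\bf Elimination of component groups}}\label{s:elim}

In this section we prove Theorem~\ref{thm:elim}. An affine $G$-scheme is a closed $G$-stable subscheme of a $G$-module, and the conclusion of the theorem is inherited by such subschemes. So we assume that $X=\spec A$ is a $G$-module. Let $\alpha\colon X\to Y=\spec R$ be the quotient.

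Call a strict finite cover $X'\to X$ {\em good at} $y\in Y$ if every point of $X'$ above the closed orbit in $\alpha^{-1}(y)$ has connected isotropy. Closed orbits of $X'$ lie above closed orbits of $X$, so we need a cover which is good at every point. A fibre product of covers is good wherever one of its factors is good. By noetherian induction on closed subsets of $Y$, it is therefore enough to prove the following.

\subsection{A cover of a family of closed orbits}

\begin{prop}\label{prop:generic}
For every closed subvariety $Z\subset Y$ there is a strict finite cover of $X$ which is good at all points of a dense open subset of $Z$.
\end{prop}

The proof takes up the rest of the section. Let $X_0\subset X$ be minimal among the closed $G$-stable subsets with image $Z$, and give it the reduced structure. By (A), $X_0$ is irreducible, and every proper closed $G$-stable subset of $X_0$ maps to a proper closed subset of $Z$. This applies to the union of the orbits in $X_0$ whose dimension is not maximal. So, over a dense open subset of $Z$, all orbits in $X_0$ have the same dimension and are closed. There each fibre of $X_0\to Z$ is the unique closed orbit of the corresponding fibre of $\alpha$.

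\begin{lem}\label{lem:etale}
After inverting an element of $R$ which does not vanish identically on $Z$, there is a finite \'etale surjective $G$-map $T\to X_0$ such that all points of $T$ have connected isotropy.
\end{lem}

\proof
Choose a smooth affine locally closed subvariety $S\subset X_0$ which is quasi-finite and dominant over $Z$. The action map $G\times S\to X_0$ is dominant. Let $K$ be the separable algebraic closure of $k(X_0)$ in $k(G\times S)$, and let $T$ be the normalization of $X_0$ in $K$. Since $G\times S$ is normal, $k[T]$ is a subalgebra of $k[G\times S]$, and it is $G$-stable. Thus $T$ is a $G$-variety and we have a $G$-map $G\times S\to T$.

The generic fibre of this map is geometrically irreducible, because $K$ is separably closed in $k(G\times S)$. Hence the fibre over a general point $t\in T$ is non-empty and irreducible. That fibre meets only finitely many of the sets $G\times\{s\}$, and it meets each of them in a coset of $\Gamma_t$. So $\Gamma_t$ is connected for $t$ in a dense open subset of $T$, which we may take to be $G$-stable.

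The map $T\to X_0$ is finite and generically \'etale. It therefore has the required properties outside a proper closed $G$-stable subset of $X_0$. Invert an element of $R$ which vanishes on the image of this subset but not on $Z$.
\qed

\subsection{Extension to an \'etale neighbourhood}

\begin{lem}\label{lem:qf}
There are an affine $G$-variety $U$, a dominant quasi-finite $G$-map $U\to X$, and a dense open set $Z^\circ\subset Z$ such that every point of $X_0\cap\alpha^{-1}(Z^\circ)$ is the image of a point of $U$ with connected isotropy.
\end{lem}

\proof
We may invert any element of $R$ which does not vanish identically on $Z$; the variety $X$ remains smooth. So let $T\to X_0$ be as in Lemma~\ref{lem:etale}, and let $d$ be its degree. Let $I$ be the ideal of $X_0$, and use the notation of Section~\ref{s:ideal}. Then $Z=\spec R/J$.

{\em Step 1. A formal cover, with a map to a $G$-module.} Finite \'etale covers lift uniquely along nilpotent thickenings, and so do isomorphisms between them. Hence $B_1=k[T]$ lifts to a compatible system of finite \'etale $A/I^n$-algebras $B_n$ with $G$-action.

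Choose a closed equivariant embedding of $T$ in a finite dimensional $G$-module $W$. It is given by an element $f\in(B_1\otimes W)^G$. Apply Lemma~\ref{lem:lift} to the $G$-algebra $A\otimes S(W)$, the ideal generated by $I$, and the modules $M_n=B_n\otimes S(W)$, where $S(W)$ is the symmetric algebra. Let $c$ be the resulting integer, and let $q>c$ be a power of $p$.

If $\tilde f\in M_{c+1}$ is any lift of $f$, then $\tilde f^q$ does not depend on the lift, and so it is invariant. Thus $f^q$ lifts to $M_{c+1}^G$, and hence to $\varprojlim M_n^G$. Taking components of degree $q$ in $S(W)$, we obtain compatible $G$-maps
\[
f_n\colon\spec B_n\longrightarrow W',\qquad W'=S^q(W),
\]
with $f_1=f^q$. The map $w\mapsto w^q$ is injective on points, so $f_1$ is injective on points.

{\em Step 2. Algebraization.} Let $\Sigma=(W')^d/S_d$ be the symmetric product, an affine $G$-variety. \'Etale locally on $\spec A/I^n$ the cover $\spec B_n$ has $d$ sheets, and the values of $f_n$ on them define a map to $(W')^d$. The composite map to $\Sigma$ does not depend on the order of the sheets. By descent we get compatible $G$-maps
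\[
\sigma_n\colon\spec A/I^n\longrightarrow\Sigma .
\]

Realize $\Sigma$ as the zero scheme of an equivariant polynomial map $\epsilon\colon W_1\to W_2$ between finite dimensional $G$-modules. By Lemma~\ref{lem:formal}(ii) and the flatness of $\wh R$,
\[
(A\otimes_R\wh R\otimes W_j)^G=(A\otimes W_j)^G\otimes_R\wh R=\varprojlim\,(A/I^n\otimes W_j)^G\qquad(j=1,2).
\]
The case $j=1$ shows that the $\sigma_n$ come from a $G$-map $\sigma\colon\spec(A\otimes_R\wh R)\to W_1$. The case $j=2$ shows that $\epsilon\circ\sigma=0$. So $\sigma$ maps to $\Sigma$.

{\em Step 3. Approximation.} The ring $R$ is excellent, so the homomorphism $R\to\wh R$ is regular. By Popescu's theorem \cite{P}, $\wh R$ is a filtered direct limit of smooth $R$-algebras. Hence $\sigma$ comes from a $G$-map $X\times_YY_1\to\Sigma$ with $Y_1$ smooth over $Y$. The homomorphism $\wh R\to R/J$ gives a section of $Y_1\to Y$ over $Z$.

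Near the generic point of this section choose \'etale coordinates $Y_1\to{\mathbb A}^m_Y$. After localizing $R$, we can lift the coordinates of the section from $R/J$ to $R$. This gives a section of ${\mathbb A}^m_Y\to Y$. Its inverse image in $Y_1$ is \'etale over $Y$. Shrinking it, we obtain an affine scheme $Y_2$, \'etale over $Y$, with a section over a dense open set $Z^\circ\subset Z$, and a $G$-map
\[
\sigma\colon X\times_YY_2\longrightarrow\Sigma .
\]
The section embeds $X_0^\circ=X_0\cap\alpha^{-1}(Z^\circ)$ in $X\times_YY_2$, and $\sigma$ restricts to $\sigma_1$ on $X_0^\circ$.

{\em Step 4. The variety $U$.} Let $X_2$ be the connected component of the smooth scheme $X\times_YY_2$ which contains $X_0^\circ$. The map $X_2\times_\Sigma(W')^d\to X_2$ is finite and surjective. Let $U$ be an irreducible component of its source which maps onto $X_2$, with the reduced structure. It is $G$-stable because $G$ is connected, and $U\to X$ is quasi-finite and dominant.

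Let $x\in X_0^\circ\subset X_2$. A point $u\in U$ above $x$ has the form $(x,f_1(t_1),\dots,f_1(t_d))$, where $t_1,\dots,t_d$ are the points of $T$ above $x$. Since $f_1$ is injective, $\Gamma_u\subset\Gamma_{t_1}\subset\Gamma_x$. These inclusions have finite index and $\Gamma_{t_1}$ is connected. Hence $\Gamma_u=\Gamma_{t_1}$ is connected.
\qed

\subsection{Passage to a normal closure}\label{ss:closure}
We now finish the proof of Proposition~\ref{prop:generic}. Here $X$ is again the whole $G$-module. Take $U$ and $Z^\circ$ as in Lemma~\ref{lem:qf}. The integral closure of $A$ in $k[U]$ is $G$-stable and finite over $A$. Let $\ol U$ be its spectrum. By Zariski's main theorem, $U$ is an open subvariety of $\ol U$.

Let $\iota_1,\dots,\iota_m$ be all the $k(X)$-embeddings of $k(\ol U)$ in an algebraic closure of $k(X)$. Together they define a geometric point of the $m$-fold fibre product $\ol U\times_X\dots\times_X\ol U$. Let $X'$ be the closure of its image, with the reduced structure. This is an irreducible component of the fibre product, so it is $G$-stable. It is a strict finite cover of $X$, and it maps onto $\ol U$.

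The extension $k(X')/k(X)$ is normal. Its automorphisms permute the $\iota_j$, so they act on $X'$ by permuting the factors, and they commute with $G$. Since $X$ is normal, they act transitively on the fibres over $X$ of the normalization of $X'$, and hence on the fibres of $X'\to X$. So all points in one fibre of $X'\to X$ have the same isotropy group.

Let $x\in X_0\cap\alpha^{-1}(Z^\circ)$. Some point of $U$ above $x$ has connected isotropy. Therefore some point of $X'$ above $x$ has connected isotropy, and therefore all of them do. For $y\in Z^\circ$ the closed orbit in $\alpha^{-1}(y)$ lies in $X_0$, so $X'$ is good at $y$. This proves Proposition~\ref{prop:generic}, and with it Theorems~\ref{thm:elim} and~\ref{thm:main}.
\qed

\section{{\bf Failure over a general base}}\label{s:sharp}

In this section we prove Theorem~\ref{thm:sharp}. The base $\Lambda$ is $k$ or $\bz_p$, its residue field is $\kappa\subset k$, and $G=SL_n$ with $n=p^s$. The example comes from a fixed vector which no invariant form detects until the degree exceeds the rank of the module.

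\subsection{A fixed vector which is hard to detect}
Let $H=(GL_p)^s$ act by conjugation on
\[
V=({\mathfrak{gl}}_p)^s\big/\bigl\{(c_1\cdot1,\dots,c_s\cdot1)\ \big|\ \textstyle\sum c_j=0\bigr\}.
\]
This is a free $\Lambda$-module of rank $r=s(p^2-1)+1$, and $r<n$ by hypothesis. The class $v$ of $(1,0,\dots,0)$ is fixed by $H$.

\begin{lem}\label{lem:degree}
There is an $H$-invariant form $f$ of degree $n$ on $V$ with $f(v)=1$. If $h$ is an invariant form of degree $a$ with $0<a<n$, then $h(v)$ has image zero in $\kappa$.
\end{lem}

\proof
Let $f(u_1,\dots,u_s)$ be the determinant of the operator $\sum_j1\otimes\dots\otimes u_j\otimes\dots\otimes1$ on $(\Lambda^p)^{\otimes s}$. This is well defined on $V$ and has the required properties.

For the second assertion we work in $V\otimes k$. The matrix $D={\rm diag}(0,1,\dots,p-1)$ is conjugate to $D+m\cdot1$ for every $m\in\fp$. Choose $b_1,\dots,b_s\in k$ linearly independent over $\fp$, and put $w=(b_1D,\dots,b_sD)$. The $H$-orbit of $w$ contains the $n$ distinct points $w+(\sum m_jb_j)v$ with $m_j\in\fp$. The polynomial $t\mapsto h(w+tv)$ has degree less than $n$ and takes the same value at $n$ points, so it is constant. Its coefficient of $t^a$ is $h(v)$.
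\qed

\medskip
Let $M=\Hom(\Lambda^n,V)=V^n$, with the commuting actions of $GL_n$ and $H$, and put
\[
A=\Lambda[M]^H .
\]
This algebra is flat over $\Lambda$, and it is finitely generated by \cite{S2}.

\subsection{Proof of Theorem \ref{thm:sharp}(a)}
Let $A_n$ be the part of $A$ of degree $n$, and put $N=A_n\otimes\kappa$. This is a polynomial $GL_n$-module of degree $n$. Its weight space $N_\mu$ is the reduction of the module of invariants on $V^n$ of multidegree $\mu$.

Let $E=\kappa^n$, and write $D^\mu E=D^{\mu_1}E\otimes D^{\mu_2}E\otimes\cdots$ for a tensor product of divided powers. We use the following facts from \cite[\S\S2--3]{FS}. In the category of polynomial $GL_n$-modules of degree $n$, the module $D^\mu E$ is projective and $\Hom(D^\mu E,N)=N_\mu$. Moreover, Ext groups in this category agree with Ext groups of rational modules.

The symmetric algebra is a Koszul algebra, so the dual of its bar complex gives the projective resolution (see \cite{A})
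\[
0\to D^nE\to\bigoplus_{a=1}^{n-1}D^{(a,n-a)}E\to\dots\to E^{\otimes n}\to\textstyle\bigwedge^nE\to0 .
\]
Its term in homological degree $j$ is the sum of the $D^\mu E$ over the compositions $\mu$ of $n$ with $n-j$ parts, and its maps are signed comultiplications. Hence
\[
\Ext^{n-1}_{GL_n}(\det,N)=\coker\Bigl(\bigoplus_{a=1}^{n-1}N_{(a,n-a)}\longrightarrow N_{(n)}\Bigr).
\]
Up to sign, the map sends an invariant $h$ on $V\times V$ of bidegree $(a,n-a)$ to its restriction to the diagonal.

For such an $h$, the form $u\mapsto h(u,v)$ is invariant and has degree $a$. By Lemma~\ref{lem:degree}, $h(v,v)$ is zero in $\kappa$. So evaluation at $v$ is a linear form on $N_{(n)}$ which vanishes on the image of the map, and it takes the value $1$ on $f$. The cokernel is therefore non-zero.

Since $GL_n/SL_n$ is a torus, this Ext group is a direct summand of $H^{n-1}(SL_n,N)$. If $\Lambda=k$, we conclude that $H^{n-1}(G,A)\ne0$. If $\Lambda=\bz_p$, the sequence $0\to A_n\xrightarrow{p}A_n\to N\to0$ shows that $H^{n-1}(G,A)$ or $H^n(G,A)$ is non-zero.
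\qed

\subsection{Proof of Theorem \ref{thm:sharp}(b)}
Let $M^\circ\subset M$ be the open set of surjections. Its complement has codimension $n-r+1\ge2$, so $M^\circ$ and $M$ have the same regular functions. Fix a surjection $m\colon\Lambda^n\to V$. Its kernel $K$ is non-zero. The group $G$ acts transitively on $M^\circ$, and $M^\circ=G/P_0$ with $P_0\cong\Hom(V,K)\rtimes SL(K)$.

Let
\[
P=\{(g,h)\in G\times H\mid m\circ g=h\circ m\}.
\]
This is an extension of $H$ by $P_0$, so it is smooth over $\Lambda$ with connected fibres. It acts on $G$ by right translation through the first factor, and
\[
A=\Gamma(M^\circ,\co)^H=\Lambda[G]^P .
\]
The image $x$ of $m$ is a $\Lambda$-point of $\spec A$ which is fixed by $P$.

Now let $\spec B\to\spec A$ be a strict finite cover. The point $x$ lifts to a $\Lambda'$-point $x'$ of $\spec B$, where $\Lambda'$ is $k$ if $\Lambda=k$, and is the ring of integers of a finite extension of ${\mathbb Q}_p$ if $\Lambda=\bz_p$. The generic fibre of $P_{\Lambda'}$ is geometrically integral, and it moves $x'$ inside the finite fibre over $x$. So it fixes $x'$. By flatness, $P_{\Lambda'}$ fixes $x'$.

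The orbit map of $x'$ therefore gives a $G$-equivariant homomorphism of $A$-algebras
\[
B\longrightarrow\Lambda'[G]^P=A\otimes_\Lambda\Lambda' .
\]
Composing it with the map induced by a $\Lambda$-linear retraction $\Lambda'\to\Lambda$, we obtain a $G$-equivariant retraction $B\to A$.
\qed

\begin{thebibliography}{AHR}

\bibitem[A]{A} K.~Akin, {\em Extensions of symmetric tensors by alternating tensors}, J. Algebra {\bf 121} (1989), 358--363.

\bibitem[AHL]{AHL} J.~Alper, J.~Hall and D.~B.~Lim, {\em Coherently complete algebraic stacks in positive characteristic}, preprint, 2023.

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, {\em A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. {\bf 191} (2020), 675--738.

\bibitem[B1]{B1} B.~Bhatt, {\em Derived splinters in positive characteristic}, Compos. Math. {\bf 148} (2012), 1757--1786.

\bibitem[B2]{B2} B.~Bhatt, {\em Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

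\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, {\em A Riemann--Hilbert correspondence in positive characteristic}, Camb. J. Math. {\bf 7} (2019), 71--217.

\bibitem[FS]{FS} E.~M.~Friedlander and A.~Suslin, {\em Cohomology of finite group schemes over a field}, Invent. Math. {\bf 127} (1997), 209--270.

\bibitem[H]{H} W.~J.~Haboush, {\em Reductive groups are geometrically reductive}, Ann. of Math. {\bf 102} (1975), 67--83.

\bibitem[HH]{HH} M.~Hochster and C.~Huneke, {\em Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. {\bf 135} (1992), 53--89.

\bibitem[J]{J} J.~C.~Jantzen, {\em Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[K]{K} S.~Keel, {\em Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. {\bf 149} (1999), 253--286.

\bibitem[L]{L} D.~Luna, {\em Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

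\bibitem[M]{M} D.~Mumford, J.~Fogarty and F.~Kirwan, {\em Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[N]{N} M.~Nagata, {\em Invariants of a group in an affine ring}, J. Math. Kyoto Univ. {\bf 3} (1964), 369--377.

\bibitem[P]{P} D.~Popescu, {\em General N\'eron desingularization and approximation}, Nagoya Math. J. {\bf 104} (1986), 85--115.

\bibitem[R]{R} R.~W.~Richardson, {\em Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. {\bf 9} (1977), 38--41.

\bibitem[SS]{SS} P.~Sastry and C.~S.~Seshadri, {\em Geometric reductivity---a quotient space approach}, J. Ramanujan Math. Soc. {\bf 26} (2011), 415--477.

\bibitem[S1]{S1} C.~S.~Seshadri, {\em Quotient spaces modulo reductive algebraic groups}, Ann. of Math. {\bf 95} (1972), 511--556.

\bibitem[S2]{S2} C.~S.~Seshadri, {\em Geometric reductivity over arbitrary base}, Adv. Math. {\bf 26} (1977), 225--274.

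\bibitem[TK]{TK} A.~Touz\'e and W.~van der Kallen, {\em Bifunctor cohomology and cohomological finite generation for reductive groups}, Duke Math. J. {\bf 151} (2010), 251--278.

\bibitem[W]{W} J.~Witaszek, {\em Keel's base point free theorem and quotients in mixed characteristic}, Ann. of Math. {\bf 195} (2022), 655--705.

\end{thebibliography}

\end{document}
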